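\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\PSp}{PSp}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\chr}{char}
\newcommand{\F}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Non-rigid Hurwitz triples and the Dickson form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pellegrini and Tamburini Bellani proved that an irreducible non-rigid $(2,3,7)$-triple
generates a subgroup of $G_2$ when it has degree $7$, or degree $6$ in characteristic $2$.
We give short proofs by multilinear algebra. In degree $6$, Scott's formula, applied to a
$14$-dimensional quotient of the exterior cube, produces the Dickson form directly.
\end{abstract}

\maketitle

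\section{Introduction}

Throughout, $\F$ is an algebraically closed field. If $M$ is a finite-dimensional module over $\F$
for a group $H=\langle x,y\rangle$, write $d_M^h$ and $d_M^H$ for the dimensions of the subspaces
fixed by an element $h$ and by the whole group. Scott's formula \cite{S} states that
\begin{equation}\label{scott}
d_M^x+d_M^y+d_M^{xy}\le \dim M+d_M^H+d_{M^*}^H .
\end{equation}
It is a basic tool in deciding which linear groups of small degree are Hurwitz, that is,
non-trivial finite quotients of $\langle x,y\mid x^2=y^3=(xy)^7=1\rangle$; see \cite{DTZ,VZ}.

Call $(x,y,xy)\in\GL_n(\F)^3$ a \emph{$(2,3,7)$-triple} if its entries have orders $2,3,7$ modulo
scalars, and call it \emph{irreducible} if $\langle x,y\rangle$ is so. An irreducible triple is
\emph{rigid} if \eqref{scott} is an equality for the conjugation action on $n\times n$ matrices.
Tamburini and Vsemirnov \cite{TV1,TV2} showed that, for $n\le7$ and up to scalars, a non-rigid
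irreducible $(2,3,7)$-triple either has degree $6$ and similarity invariants
\begin{equation}\label{inv6}
t^2+1,\ t^2+1,\ t^2+1;\qquad t^3-1,\ t^3-1;\qquad (t^7-1)/(t-1),
\end{equation}
or has degree $7$ and similarity invariants
\begin{equation}\label{inv7}
t+1,\ t^2-1,\ t^2-1,\ t^2-1;\qquad t-1,\ t^3-1,\ t^3-1;\qquad t^7-1.
\end{equation}

Our purpose is to reprove the following theorems of Pellegrini and Tamburini Bellani
\cite[Theorems 1.1 and 1.2]{PT}. Containment in $G_2(\F)$ is understood up to conjugacy.

\begin{theorem}\label{seven}
Let $(x,y,xy)\in\SL_7(\F)^3$ be an irreducible triple with similarity invariants \eqref{inv7}.
Then $\chr\F\ne2$ and $\langle x,y\rangle\le G_2(\F)$.
\end{theorem}

\begin{theorem}\label{main}
Let $\chr\F=2$ and let $(x,y,xy)\in\SL_6(\F)^3$ be an irreducible triple with similarity
invariants \eqref{inv6}. Then $\langle x,y\rangle\le G_2(\F)$.
\end{theorem}

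In \cite[Theorem 1.3]{PT} these results are combined with earlier work, including that of Malle
\cite{Ma} on $G_2(q)$, to list the simple Hurwitz groups having an absolutely irreducible projective
representation of degree at most $7$. We do not repeat that deduction. Theorem \ref{main} also
explains why $\PSp_6(q)$ is not Hurwitz for even $q$, a result of Vincent and Zalesski \cite{VZ}.

The only earlier proof of Theorem \ref{main} known to us is that of \cite{PT}. It lifts the group to
degree $7$ through the isomorphism $\Sp_6(\F)\cong\Omega_7(\F)$ and applies \eqref{scott} to
trilinear forms there. It then excludes invariant trilinear forms in degree $6$ by a case analysis
of matrix entries, determines the submodules of the lift by means of the quasideterminant, and
concludes with a recognition theorem of Aschbacher \cite[Theorem 5]{A}.

We need none of these steps. We stay in degree $6$ and look for a trilinear form $f$ which is
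invariant only \emph{modulo} the multiples of the invariant symplectic form $\omega$.
Scott's formula provides one. Its failure to be invariant defines the lift to degree $7$, and the
lift fixes $e_0\wedge\omega+f$, where $e_0$ is the new coordinate. In an eigenbasis of $xy$ this
form already has Dickson's shape, and a single $4\times4$ Pfaffian shows that no coefficient vanishes.

Some ingredients are borrowed. The counts on the exterior square in degree $6$ and on the exterior
cube in degree $7$ appear in \cite{PT}, where the former is used in characteristic other than $2$
and attributed to Vsemirnov. Our choice of module was suggested by the classical description of
$G_2$ as the stabilizer of a non-singular spinor, although spinors do not enter the proof.
Finally, Lemmas \ref{rank} and \ref{normal}, needed only for Theorem \ref{seven}, give a direct
proof of a known fact: the irreducible case of \cite[Theorem 5(5)]{A}. See also the classification
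of trilinear forms in \cite{CH}.

\section{Preliminary results}

We use \eqref{scott} only in the following form, whose proof we recall.

\begin{lemma}[Scott]\label{fix}
If $H=\langle x,y\rangle$ and $d_M^x+d_M^y+d_M^{xy}>\dim M$, then $H$ fixes a non-zero vector of $M$
or of $M^*$.
\end{lemma}

\begin{proof}
Suppose not. Since $d_{M^*}^H=0$, the subspaces $(x-1)M$ and $(y-1)M$ span $M$, so their
intersection has dimension $\dim M-d_M^x-d_M^y$. If $xyu=u$, then $(y-1)u=(x^{-1}-1)u$ lies in this
intersection, and it is zero only for $u=0$ because $d_M^H=0$. Hence
$d_M^{xy}\le\dim M-d_M^x-d_M^y$, a contradiction.
\end{proof}

For a vector space $W$, we regard $\Lambda^kW^*$ as the space of alternating $k$-linear forms on $W$.
Its dual is $\Lambda^kW$ in every characteristic. Exterior products are written by juxtaposition.
For $\phi\in\Lambda^3W^*$ and $v\in W$, let $\phi_v$ be the bilinear form $\phi(v,\cdot,\cdot)$, and put
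$$R(\phi)=\langle v\in W\mid \rk\phi_v\le2\rangle .$$
This subspace is invariant under every linear automorphism fixing $\phi$.

Let $\dim W=7$. We call $\phi$ a \emph{Dickson form} if $W$ has a basis
$v_0,v_{\pm1},v_{\pm2},v_{\pm4}$, with dual basis $(e_i)$, such that
\begin{equation}\label{dickson}
\phi=e_0(e_1e_{-1}+e_2e_{-2}+e_4e_{-4})+\lambda\,e_1e_2e_4+\mu\,e_{-1}e_{-2}e_{-4}
\end{equation}
with $\lambda\mu\ne0$. The values of $\lambda$ and $\mu$ are immaterial. Indeed, if $r^3=\lambda$ and
$s^3=\mu$, both become $1$ in the basis $(rs)^{-1}e_0$, $re_i$, $se_{-i}$ $(i=1,2,4)$.
The group $G_2(\F)$ is the stabilizer of a Dickson form in $\SL(W)$, and we recall its two standard
representations (see \cite{A}). If $\chr\F\neq2$, it preserves a non-degenerate symmetric bilinear
form on $W$. If $\chr\F=2$, it fixes $v_0$ and acts faithfully on $W/\langle v_0\rangle$; this is the
embedding $G_2(\F)\le\SL_6(\F)$ meant in Theorem \ref{main}.

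For the rest of this section assume the hypotheses of Theorem \ref{main}, and put $V=\F^6$, $z=xy$
and $H=\langle x,y\rangle$. By \eqref{inv6}, $x$ permutes some basis of $V^*$ in three $2$-cycles,
and $y$ permutes some basis in two $3$-cycles. As $\chr\F=2$, they permute the corresponding
monomial bases of $\Lambda^kV^*$, so their fixed spaces are measured by counting orbits on
$k$-subsets. Moreover $V^*$ has a basis $e_{\pm1},e_{\pm2},e_{\pm4}$ with $ze_i=\eps^ie_i$, where
$\eps$ has order $7$, and $z$ fixes a monomial exactly when its indices add up to $0$ modulo $7$.
This gives:
\begin{equation}\label{table}
\begin{array}{c|c|ccc}
 &\dim& d^x&d^y&d^z\\ \hline
V^*&6&3&2&0\\
\Lambda^2V^*&15&9&5&3\\
\Lambda^3V^*&20&10&8&2
\end{array}
\end{equation}
The fixed monomials of $z$ in the last two rows are $e_1e_{-1}$, $e_2e_{-2}$, $e_4e_{-4}$ and
$e_1e_2e_4$, $e_{-1}e_{-2}e_{-4}$.

\begin{lemma}\label{symp}
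The $H$-modules $V$ and $V^*$ are isomorphic and, after rescaling the $e_i$, the group $H$ fixes
$\omega=e_1e_{-1}+e_2e_{-2}+e_4e_{-4}$.
\end{lemma}

\begin{proof}
Since $9+5+3>15$, Lemma \ref{fix} gives a non-zero invariant alternating bilinear form on $V$ or on
$V^*$. By irreducibility it is non-degenerate. Thus $V\cong V^*$, and in either case $V$ carries such
a form. Being fixed by $z$ and non-degenerate, this form is a combination of $e_1e_{-1}$,
$e_2e_{-2}$, $e_4e_{-4}$ with non-zero coefficients.
\end{proof}

\section{Proofs of Theorems \ref{seven} and \ref{main}}

We begin with degree $6$, which is now the shorter case.

\begin{proof}[Proof of Theorem \ref{main}]
Keep the notation of Lemma \ref{symp}.

\smallskip\noindent\textbf{Step 1: an invariant class.}
Multiplication by $\omega$ embeds the $H$-module $V^*$ in $\Lambda^3V^*$. Put
$$M=\Lambda^3V^*/\omega V^*,\qquad \dim M=14 .$$
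Since $y$ and $z$ have odd order, their fixed vectors in $M$ lift to fixed vectors in
$\Lambda^3V^*$. So \eqref{table} gives $d_M^y=8-2=6$ and $d_M^z=2-0=2$. Also $d_M^x\ge7$, because
$(x-1)^2=0$. As $7+6+2>14$, the group $H$ fixes a non-zero vector of $M$ or of $M^*$.
In the second case it fixes a non-zero vector of $\Lambda^3V^*$, since
$M^*\le\Lambda^3V\cong\Lambda^3V^*$; and this vector is not in $\omega V^*$, where $z$ has no non-zero
fixed vector. So in both cases $H$ fixes a non-zero class in $M$.

Represent this class by a form fixed by $z$, say
$$f=\lambda\,e_1e_2e_4+\mu\,e_{-1}e_{-2}e_{-4},\qquad(\lambda,\mu)\ne(0,0).$$
For each $h\in H$ we then have $hf=f+\omega a_h$ with $a_h\in V^*$.

\smallskip\noindent\textbf{Step 2: the lift.}
Let $W$ be the dual of $\F e_0\oplus V^*$, with basis $(v_i)$ dual to $(e_i)$, so that
$V=W/\langle v_0\rangle$. Extend each $h\in H$ from $V^*$ to $W^*$ by setting
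$\tilde he_0=e_0-a_h$. Then $\tilde h$ has determinant $1$, and its action on $W$ fixes $v_0$ and
induces $h$ on $V$. It also fixes $\phi=e_0\omega+f$, since
$$\tilde h\phi=(e_0-a_h)\omega+f+\omega a_h=\phi .$$
Now $\phi$ is exactly the form \eqref{dickson}. It only remains to prove that $\lambda\mu\ne0$.

\smallskip\noindent\textbf{Step 3: the coefficients.}
Suppose $\lambda\mu=0$. By the symmetry $i\leftrightarrow-i$ we may assume $\lambda\ne0=\mu$. Then
$\phi_{v_{-1}}=e_0e_1$, so $v_{-1}\in R(\phi)$. On the other hand, for every $v\in W$,
$$\phi_v(v_{-1},v_0)=e_1(v),\qquad \phi_v(v_{-1},v_2)=\phi_v(v_{-1},v_4)=0,\qquad
\phi_v(v_2,v_4)=\lambda e_1(v).$$
Thus $\phi_v$ has Pfaffian $\lambda e_1(v)^2$ on $\langle v_{-1},v_0,v_2,v_4\rangle$, and
$\rk\phi_v\le2$ forces $e_1(v)=0$. Hence the image of $R(\phi)$ in $V$ is non-zero and lies in
$\ker e_1$. This image is $H$-invariant, contrary to irreducibility.

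Therefore $\phi$ is a Dickson form, every $\tilde h$ lies in $G_2(\F)$, and $H$ is contained in the
group induced by $G_2(\F)$ on $W/\langle v_0\rangle$.
\end{proof}

In degree $7$ the characteristic is arbitrary and $xy$ may be unipotent, so we replace its
eigenbasis by two lemmas. In both, $\dim W=7$ and $\phi\in\Lambda^3W^*$.

\begin{lemma}\label{rank}
If $\phi\ne0$ is fixed by an irreducible subgroup of $\GL(W)$, then $R(\phi)=0$.
\end{lemma}

\begin{proof}
Otherwise $R(\phi)=W$, so there are $u_1,u_2,u_3$ with $\rk\phi_{u_i}\le2$ and
$\phi(u_1,u_2,u_3)=1$. Put $U=\langle u_1,u_2,u_3\rangle$ and
$$U'=\{w\in W\mid\phi(u_i,u_j,w)=0\text{ for all }i,j\}.$$
Then $W=U\oplus U'$ and $\dim U'=4$. The form $\phi_{u_1}$ has rank $2$ and is non-degenerate on
$\langle u_2,u_3\rangle$. Its radical is therefore the orthogonal complement of this plane, which
contains $U'$. The same applies to $u_2$ and $u_3$, whence $\phi(U,U',W)=0$.

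Every alternating trilinear form on a $4$-space is a contraction of a volume form, so some non-zero
$u\in U'$ satisfies $\phi(u,U',U')=0$. It follows that $\phi_u=0$. Thus $\{v\mid\phi_v=0\}$ is a
non-zero proper invariant subspace, a contradiction.
\end{proof}

\begin{lemma}\label{normal}
If $R(\phi)=0$, then $\phi$ is a Dickson form.
\end{lemma}

\begin{proof}
We first find $v$ with $\rk\phi_v=4$. Write $v=(t_1,\dots,t_7)$ in some basis. The signed principal
$6\times6$ Pfaffians of $\phi_v$ are cubic forms $P_1,\dots,P_7$ in the $t_i$. The vector $(P_i(v))$
lies in the radical of $\phi_v$, and is non-zero exactly when $\rk\phi_v=6$, in which case the radical
is $\langle v\rangle$. Hence $t_jP_i=t_iP_j$ for all $i,j$, and so $P_i=t_iq$ for a quadratic form $q$.
Take $v\ne0$ with $q(v)=0$. As $R(\phi)=0$, the form $\sigma=\phi_v$ has rank $4$.

Let $K$ be the radical of $\sigma$, and let $A\le W^*$ be the annihilator of $K$, so that $\dim K=3$
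and $\dim A=4$. Choose $a,b,c\in W^*$ whose restrictions to $K$ are dual to a basis beginning with $v$.
Since $\sigma\in\Lambda^2A$, we can write
$$\phi=a\sigma+b\beta+c\gamma+bc\xi+\delta,\qquad
\beta,\gamma\in\Lambda^2A,\quad\xi\in A,\quad\delta\in\Lambda^3A .$$
If $\xi=0$, then $\phi_k\in\Lambda^2A$ for all $k\in K$. The Pfaffian of $\phi_k$ is then a quadratic
form on $K$, and a non-trivial zero of it lies in $R(\phi)$. So $\xi\ne0$, and $A$ has a basis
$\xi,\eta,\theta,\theta'$ with $\sigma=\xi\eta+\theta\theta'$. Note that $\Lambda^3A=A\sigma$. Write
$$\beta=s\sigma+\xi\beta_1+\eta\beta_2,\qquad\gamma=s'\sigma+\xi\gamma_1+\eta\gamma_2,$$
with $s,s'\in\F$, $\beta_1,\gamma_1\in A$ and $\beta_2,\gamma_2\in\langle\theta,\theta'\rangle$.
Put $b'=b+\gamma_1$ and $c'=c-\beta_1$. Modulo $\Lambda^3A$ we have
$b'c'\xi\equiv bc\xi+b\xi\beta_1+c\xi\gamma_1$. Hence, for a suitable $a'\in a+sb+s'c+A$,
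$$\phi=a'\sigma+b'\eta\beta_2+c'\eta\gamma_2+b'c'\xi .$$

If $\beta_2,\gamma_2$ were dependent, some non-zero $k\in K$ would satisfy $a'(k)=0$ and
$b'(k)\beta_2+c'(k)\gamma_2=0$. Then $\phi_k=(b'(k)c'-c'(k)b')\xi$ would have rank $2$, which is
excluded. So $\theta\theta'=\lambda\beta_2\gamma_2$ with $\lambda\ne0$, and
$$\phi=\eta(a'\xi+\beta_2b'+\gamma_2c')+\lambda\,a'\beta_2\gamma_2+\xi b'c' .$$
This is \eqref{dickson} in the basis $\eta,a',\beta_2,\gamma_2,\xi,b',c'$ of $W^*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{seven}]
Put $V=\F^7$, $H=\langle x,y\rangle$ and $M=\Lambda^3V^*$, so that $\dim M=35$. By \eqref{inv7},
$V^*$ has a basis $b_0,b_{\pm1},b_{\pm2},b_{\pm3}$ with $xb_0=-b_0$ and $xb_i=b_{-i}$ for $i\ne0$.
The involution $x$ fixes the three monomials $b_0b_ib_{-i}$ and interchanges the other $32$ in pairs,
up to sign. Hence $d_M^x=3+16=19$. Similarly $y$ and $xy$ permute suitable bases of $V^*$ with cycle
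types $(1,3,3)$ and $(7)$, which gives $d_M^y=2+11=13$ and $d_M^{xy}=5$.

Since $19+13+5>35$, Lemma \ref{fix} provides a non-zero invariant alternating trilinear form on $W$,
where $W$ is $V$ or $V^*$. By Lemmas \ref{rank} and \ref{normal} it is a Dickson form, so $H$ acts on
$W$ as an irreducible subgroup of $G_2(\F)$. In characteristic $2$ this is impossible, as $G_2(\F)$
fixes $v_0$. So $\chr\F\ne2$, and the bilinear form preserved by $G_2(\F)$ shows that $W\cong W^*$.
Thus $V\cong W$ as $H$-modules, and $H\le G_2(\F)$.
\end{proof}

\end{document}
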